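\documentclass[a4paper,UKenglish]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{amsmath,amssymb,tikz}

\newcommand{\qsat}{\textsc{QSat}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\SUBEXP}{\mathsf{SUBEXP}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dstd}{\mathcal{D}_{\mathrm{std}}}
\newcommand{\Drrs}{\mathcal{D}_{\mathrm{rrs}}}
\newcommand{\Dres}{\mathcal{D}_{\mathrm{res}}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\free}{\mathrm{free}}
\newcommand{\prm}{\mathrm{par}}
\newcommand{\forget}{\mathrm{forget}}
\newcommand{\topn}{\mathrm{top}}
\newcommand{\btw}{\mathrm{btw}}
\newcommand{\atw}{\mathrm{atw}}
\newcommand{\stw}{\mathrm{stw}}
\newcommand{\sig}{\mathrm{sig}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\runin}[1]{\smallskip\noindent\textbf{#1}\quad}

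\title{Bilateral Treewidth for QBF:\\ The Optimal Bound and the Limits of Tractability}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Bilateral Treewidth for QBF: The Optimal Bound and the Limits of Tractability}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Parameterized complexity and exact algorithms}
\keywords{QBF, treewidth, dependency schemes, fixed-parameter tractability}

\begin{document}
\maketitle

\begin{abstract}
Bilateral treewidth is a prefix-sensitive width measure for quantified Boolean formulas (QBFs). Ganian and Gr\"undel gave an evaluation algorithm that is triple-exponential in this measure and needs a suitable tree decomposition as input. We evaluate a QBF $\Phi$ of bilateral treewidth $k$ in time $2^{2^{\Oh(k)}}|\Phi|^{\Oh(1)}$ from the formula alone. This holds for the standard dependency scheme and every scheme containing it, even if the trunk is dropped from the definition. The double exponential is optimal unless $\PSPACE\subseteq\SUBEXP$. Some restriction on the scheme is necessary: for the resolution-path schemes, which the earlier theorem was stated to cover, evaluation is $\PSPACE$-complete at constant bilateral treewidth. We also prove fixed-parameter tractability for a strictly more general parameter, the ordinary treewidth of the incidence graph together with a quantifier tree. This parameter also covers all formulas of bounded treewidth and bounded alternation.
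\end{abstract}

\section{Introduction}

Deciding whether a \emph{quantified Boolean formula} (QBF) is true, a problem known as \qsat, is $\PSPACE$-complete~\cite{SM73}. Propositional satisfiability is easy on formulas of small treewidth, and it is natural to ask how much of this survives quantifier alternation. Chen~\cite{C04} showed that \qsat\ is \emph{fixed-parameter tractable} when parameterized by the treewidth and the number of quantifier blocks together; see also~\cite{CM19}. The dependence on these parameters is non-elementary unless $\mathsf{P}=\mathsf{NP}$~\cite{PV06}. Without a bound on the number of blocks, the problem is $\PSPACE$-complete at constant pathwidth~\cite{AO14}.

To cope with long prefixes, several width measures restrict the order in which a decomposition may forget variables. \emph{Respectful treewidth}~\cite{CD05,AO14} and \emph{dependency treewidth}~\cite{EGO18} work from the innermost quantifier outwards, whereas \emph{prefix pathwidth}~\cite{EGO20} works from the outermost quantifier inwards. Ganian and Gr\"undel~\cite{GG26} recently introduced \emph{bilateral treewidth}, which lets each variable follow either discipline. The second discipline is confined to one path of the decomposition, its \emph{trunk}. The measure is defined relative to a \emph{dependency poset}, which records the pairs of variables that must keep their order in the prefix.

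The main theorem of~\cite{GG26} takes a QBF $\Phi$, any dependency poset, and a trunk-aligned decomposition $\tree$ of optimal width $k$. It states that $\Phi$ can be evaluated in time $f(k)\cdot|\Phi|\cdot|\tree|$, where $f$ is triple-exponential. The authors ask whether $f$ can be improved, and whether the required decomposition can be found efficiently.

\runin{Our Contributions.}
We determine the correct dependence on $k$, dispense with the decomposition, and settle for which of the five dependency schemes named in~\cite{GG26} tractability holds.
\begin{description}
\item[(a)] A QBF of bilateral treewidth $k$ can be evaluated in time $2^{2^{\Oh(k)}}|\Phi|^{\Oh(1)}$, given only the formula (Theorem~\ref{thm:main}). This holds for every poset that contains the \emph{standard} dependency relation, which includes the trivial and the quantifier-tree poset. No trunk is needed. The double exponential is optimal unless $\PSPACE\subseteq\SUBEXP$ (Theorem~\ref{thm:lower}).
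\item[(b)] For the other two schemes, which are based on resolution paths, \qsat\ is $\PSPACE$-complete at constant bilateral treewidth, even if an optimal decomposition is supplied (Theorem~\ref{thm:rrs}). Hence the theorem of~\cite{GG26} cannot hold in its stated generality unless $\mathsf{P}=\PSPACE$. Example~\ref{ex:wrong} locates the error. Our proofs use no lemma of that paper.
\item[(c)] \qsat\ is fixed-parameter tractable in \emph{scope treewidth}, the ordinary treewidth of a graph that is computable from $\Phi$ in polynomial time (Theorem~\ref{thm:stw}). This parameter strictly generalizes bilateral treewidth for the posets in (a), and it also subsumes Chen's parameterization; see Figure~\ref{fig:params}.
\end{description}

Both algorithms work on a \emph{scope tree}, a form of the quantifier trees of Benedetti~\cite{B05} and of the component forests of Lonsing and Biere~\cite{LB09}. For (a), we show that the value of each subformula is determined by a signature of $2^{\Oh(k)}$ bits. The signature is read off a small separator, which we find by minimum-cut branching in the style of important separators~\cite{M06}. For (c), we use the symbolic quantifier elimination of~\cite{CM19,MS21} with a new bound on the intermediate results. The lower bound in (a) adapts a construction of Lampis and Mitsou~\cite{LM17}.

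\begin{figure}
\centering
\begin{tikzpicture}[every node/.style={draw,rounded corners,font=\small}]
\node (d) at (0,0) {dependency treewidth~\cite{EGO18}};
\node (p) at (4.6,0) {prefix pathwidth~\cite{EGO20}};
\node (b) at (2.3,1) {bilateral treewidth~\cite{GG26}};
\node (a) at (2.3,2) {aligned treewidth [Thm~\ref{thm:main}]};
\node (c) at (8,2) {treewidth $+$ number of blocks~\cite{C04}};
\node (s) at (5,3) {scope treewidth [Thm~\ref{thm:stw}]};
\draw (d)--(b) (p)--(b) (b)--(a) (a)--(s) (c)--(s);
\end{tikzpicture}
\caption{Parameters for \qsat, taken with respect to the standard dependency scheme. Along each line, the upper parameter is bounded by a function of the lower one.}
\label{fig:params}
\end{figure}

\section{Preliminaries}

We write $N(W)$ for the open neighbourhood of a vertex set $W$, and call $W$ \emph{connected} if it induces a connected subgraph.

\runin{Quantified Boolean Formulas.}
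A QBF has the form $\Phi=Q_1Z_1\cdots Q_mZ_m.\phi$, where the $Z_i$ are disjoint blocks of variables, the quantifiers $Q_i$ alternate, and $\phi$ is a set of clauses. A variable $v\in Z_i$ has \emph{level} $\ell(v)=i$. In the \emph{primal graph} $G$, two variables are adjacent if they share a clause. In the \emph{incidence graph}, each clause is adjacent to its variables. A clause \emph{meets} a set if one of its variables lies in the set. We write $\langle Z\rangle$ for the set of assignments to $Z$, and $F|_\alpha$ for the result of applying an assignment $\alpha$ to a formula $F$.

\runin{Dependency Posets.}
A \emph{dependency poset} $\D$ of $\Phi$ is a partial order on the variables that is contained in the order of the prefix, and such that reordering the prefix along any linear extension preserves the truth value. We say that $w$ \emph{depends on} $v$ if $v$ strictly precedes $w$ in $\D$.

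The \emph{standard} poset $\Dstd$~\cite{SS09,LB09} is generated by the pairs $(v,w)$ of differently quantified variables such that $\ell(v)<\ell(w)$ and $G$ has a $v$--$w$ path whose inner vertices are existential and of level greater than $\ell(v)$. Some authors allow further inner vertices, which only enlarges the poset. The trivial and the quantifier-tree poset contain $\Dstd$~\cite{SS09,L12}. Resolution-path posets are defined in Section~\ref{sec:lower}.

\runin{Decompositions.}
A tree decomposition $\tree=(\T,\chi)$ is \emph{nice} if $\T$ is rooted, the root and the leaves have empty bags, and every inner node introduces one vertex, forgets one vertex, or joins two children that have its own bag. For a node $a$, let $\T_{\le a}$ be the union of the bags at or below $a$, and let $\T_{<a}=\T_{\le a}\setminus\chi(a)$. The highest node whose bag contains $v$ is $\forget(v)$. If $W$ is connected, the nodes whose bags meet $W$ form a subtree, whose highest node is $\topn(W)$. For $v\in W\cup N(W)$, this subtree has a node at or below $\forget(v)$. We obtain:

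\begin{observation}\label{obs:top}
If $W$ is connected and $v\in W\cup N(W)$, then $\chi(\forget(v))$ meets $W$ or $\topn(W)$ lies strictly below $\forget(v)$.
\end{observation}

We call a nice tree decomposition of $G$ \emph{aligned} with $\D$ if every variable $v$ satisfies at least one of the following.
\begin{description}
\item[(P1)] No variable that depends on $v$ lies in $\chi(\forget(v))$.
\item[(P2)] Every variable on which $v$ depends lies in $\T_{\le\forget(v)}$.
\end{description}
It is \emph{trunk-aligned}~\cite{GG26} if, in addition, one leaf-to-root path contains $\forget(v)$ for all $v$ that violate (P1). The \emph{bilateral treewidth} $\btw(\Phi,\D)$ is the least width of a trunk-aligned decomposition. We define the \emph{aligned treewidth} $\atw(\Phi)$ as the least width of a decomposition aligned with $\Dstd$. Both conditions become weaker when the poset shrinks, so
\[\atw(\Phi)\le\btw(\Phi,\D)\qquad\text{for every }\D\supseteq\Dstd .\]

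We use two known results. A \emph{balanced separator} for a vertex set $A$ is a vertex set whose deletion leaves at most $|A|/2$ vertices of $A$ in each component.

\begin{proposition}[{\cite{RS95}; see \cite[Lemma 7.19 and the proof of Theorem 7.18]{CFK15}}]\label{prop:rs}
In a graph of treewidth less than $q$, every vertex set has a balanced separator of size at most $q$. Given any graph $J$ and $q$, one can find in time $2^{\Oh(q)}|J|^{\Oh(1)}$ either a tree decomposition of width at most $4q$, or a set of $3q+1$ vertices that has no balanced separator of size at most $q$.
\end{proposition}

\begin{proposition}[\cite{V12}]\label{prop:mm}
Let the vertices of a graph $J$ be the leaves of a binary tree, and let $q\ge1$. Suppose that for each edge of the tree, the edges of $J$ that cross the corresponding bipartition have a vertex cover of size at most $q$. Then $J$ has treewidth at most $3q-1$.
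\end{proposition}

\section{Scope Trees}\label{sec:scope}

We first \emph{normalize} $\Phi$. We delete tautological clauses, delete from each clause every universal literal whose level exceeds that of all its existential literals, and drop variables that no longer occur. Levels keep their values. These standard steps preserve the truth value, and we may assume that no clause is empty. They add neither edges to $G$ nor pairs to $\Dstd$, so an aligned decomposition of the input stays aligned; dropped variables may remain in its bags. Throughout Sections~\ref{sec:scope}--\ref{sec:stw}, the formula is normalized and the poset is $\Dstd$.

\subsection{Pushing Quantifiers Inwards}

Let $G_j$ be the subgraph of $G$ induced by the existential variables of level greater than $j$. A \emph{scope} of a universal variable $u$ is the vertex set of a component of $G_{\ell(u)}$ that contains a neighbour of $u$. Any two scopes are either nested, or disjoint and non-adjacent. In particular, the scopes that meet a given clause form a chain.

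The \emph{scope tree} has the clauses as its leaves. Each inner node $t$ is an $\exists$-node or a $\forall$-node and carries a \emph{block} $B_t$ of variables.
\begin{itemize}
\item The root is an $\exists$-node. Its block consists of the existential variables that lie in no scope.
\item Each scope $E$ yields a $\forall$-node with block $\{u\mid E\text{ is a scope of }u\}$. Its only child is an $\exists$-node whose block consists of the variables of $E$ that lie in no smaller scope. Both nodes $t$ have \emph{core} $E_t=E$.
\item The parent of the $\forall$-node of $E$ is the $\exists$-node of the smallest scope that properly contains $E$. The parent of a clause is the $\exists$-node of the smallest scope that it meets. In both cases, the parent is the root if no such scope exists.
\end{itemize}
For a leaf $t$, let $F_t$ be its clause. For an inner node $t$ with quantifier $Q_t$, let $F_t=Q_tB_t\bigwedge_{c}F_c$, where $c$ ranges over the children of $t$. We write $K_t$, $V_t$ and $\free(t)$ for the clauses, the bound variables and the free variables of $F_t$. A universal variable can lie in several blocks. Its scopes are disjoint, however, so no variable is bound twice on a root-to-leaf path.

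\begin{lemma}\label{lem:scope}
The formula at the root is equivalent to $\Phi$. Every inner node $t$ other than the root has the following properties.
\begin{enumerate}
\item $K_t$ consists of the clauses that meet $E_t$, and $\Var(K_t)=E_t\cup N(E_t)$ is the disjoint union of $V_t$ and $\free(t)$.
\item If $t$ is an $\exists$-node, each child of $t$ has a free variable in $B_t$.
\item Every variable of $V_t$ depends on every variable of $\free(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Push the blocks of the prefix inwards, innermost first. Once all levels greater than $j$ are handled, the remaining prefix is followed by a conjunction. It has one conjunct for each component of $G_j$, containing the clauses that meet this component, and one for each other clause. If block $j$ is universal, it distributes over the conjunction. Each of its variables is placed in front of the conjuncts of its scopes, and by normalization it occurs in no other conjunct. If block $j$ is existential, it splits among the maximal groups of conjuncts linked by its variables. These groups correspond to components of $G_{j-1}$. At the end, merge consecutive universal quantifiers, and pull each existential quantifier out over conjunctions until it reaches a universal quantifier or the root. The result is the formula at the root.

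Item 1 follows from the construction, since every variable of $\free(t)$ is bound above $t$. For Item 2, a clause child of $t$ meets $E_t$ but no smaller scope, so it meets $B_t$. The core of a $\forall$-child has a neighbour in the connected set $E_t$. This neighbour is not in the core of a sibling, so it lies in $B_t$.

For Item 3, let $v\in\free(t)$. Suppose first that $v$ is existential, and let $E_t$ be a scope of $u_0$. As $v\in N(E_t)$, we have $\ell(v)<\ell(u_0)$, so a path through $E_t$ shows that $u_0$ depends on $v$. All of $E_t$ depends on $u_0$. Any universal $u$ with a scope properly inside $E_t$ has $\ell(u)>\ell(u_0)$, and again a path through $E_t$ shows that $u$ depends on $v$. This covers $V_t$.

Now let $v$ be universal. Then $v$ has a scope $E\supseteq E_t$, and all of $E$ depends on $v$. A universal $u\in V_t$ has a scope $E'\subsetneq E$. Choose $x\in E\cap N(E')$. Then $x$ depends on $v$, and $u$ depends on $x$ by the first case, applied to the $\forall$-node of $E'$.
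\end{proof}

For an $\exists$-node $r$ other than the root, let $J_r$ be the graph on $B_r$ in which two variables are adjacent if they are free in a common child of $r$. Since $E_r$ is connected and the cores of distinct children are non-adjacent, $J_r$ is connected.

\subsection{Scope Trees and Aligned Decompositions}

Let $t$ be an inner node other than the root. For a node $r$ in the subtree of $t$, we call $\prm_t(r)=\free(r)\setminus\free(t)\subseteq V_t$ the \emph{parameters} of $r$. The next lemma identifies a point in an aligned decomposition where all free variables of $t$ have appeared, while the variables of $V_t$ have so far been forgotten only from the inside out.

\begin{lemma}\label{lem:switch}
Let $\tree$ be aligned with $\Dstd$. There is a node $a_t$ of $\T$ such that the following holds for $Y^*_t=\Var(K_t)\cap\T_{<a_t}$ and every inner node $r$ in the subtree of $t$.
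\begin{enumerate}
\item The bag $\chi(a_t)$ meets $E_t$, and $\free(t)\subseteq\T_{\le a_t}$.
\item If $Y_t^*$ meets $\prm_t(r)$, then $E_r\subseteq Y_t^*$.
\item If $E_r\subseteq Y_t^*$, then $\prm_t(r)\subseteq\chi(\topn(E_r))$.
\item If $r$ is an $\exists$-node and its child $c$ has a free variable in $B_r\cap Y_t^*$, then some bag strictly below $a_t$ contains $\free(c)\cap B_r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the node $\topn(E_t)$, together with all nodes below it of the form $\forget(w)$ where $w\in V_t$ violates (P1). Let $a_t$ be one of these nodes that has no other below it. Then every variable of $V_t\cap\T_{<a_t}$ satisfies (P1).

If $a_t=\topn(E_t)$, Item 1 follows from $\free(t)\subseteq N(E_t)$. Otherwise $a_t=\forget(w)$ for some $w\in V_t$ that satisfies (P2). Then $\chi(a_t)$ meets $E_t$ by Observation~\ref{obs:top}, and $\free(t)\subseteq\T_{\le a_t}$ by Lemma~\ref{lem:scope}(3).

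Let $v\in\prm_t(r)$. Then $v\in N(E_r)$, and all of $E_r$ depends on $v$. If $v\in\T_{<a_t}$, then $v$ satisfies (P1), so $\topn(E_r)$ lies strictly below $\forget(v)$ by Observation~\ref{obs:top}. This proves Item 2. Now assume $E_r\subseteq Y_t^*$. Some bag at or below $\topn(E_r)$ contains $v$. If $v\notin\chi(\topn(E_r))$, then $\forget(v)$ lies strictly below $\topn(E_r)$ and $v\in\T_{<a_t}$, contradicting what we just showed. This proves Item 3.

For Item 4, if $c$ is a clause, take any bag that contains its variables. If $c$ is a $\forall$-node, apply Items 2 and 3 to $c$.
\end{proof}

\section{Solving QBF in Double-Exponential Time}\label{sec:main}

This section proves our main result.

\begin{theorem}\label{thm:main}
There is an algorithm that, given only a QBF $\Phi$, decides whether $\Phi$ is true in time $2^{2^{\Oh(k)}}|\Phi|^{\Oh(1)}$, where $k=\atw(\Phi)$. In particular, this bound holds with $k=\btw(\Phi,\D)$ for every dependency poset $\D\supseteq\Dstd$.
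\end{theorem}

For each node $t$, we look for a set called a \emph{probe}, which imitates $Y^*_t$. A probe assigns a short signature to every assignment of $\free(t)$, and the signature determines the value of $F_t$ (Lemma~\ref{lem:sig}). Probes can be found without knowing a decomposition (Lemma~\ref{lem:find}). Although the probes of siblings are chosen independently, they fit together in a graph of treewidth $\Oh(k)$ (Lemma~\ref{lem:joint}). This lets us search for assignments with prescribed signatures (Lemma~\ref{lem:query}). We fix an integer $k\ge 1$ throughout.

\subsection{Probes and Signatures}

Let $t$ be an inner node other than the root. For $Y\subseteq\Var(K_t)$, let
\[S(Y)=\bigl(\free(t)\cup N_t(Y)\bigr)\setminus Y,\]
where $N_t$ is the neighbourhood in the primal graph of $K_t$. We call $Y$ \emph{closed} if, for every inner node $r$ in the subtree of $t$ such that $Y$ meets $\prm_t(r)$, we have $E_r\subseteq Y$ and $|\prm_t(r)|\le k+1$. A \emph{probe} for $t$ is a closed set $Y$ such that $|S(Y)|\le k+1$ and $J_r[B_r\cap Y]$ has treewidth at most $8k+8$ for every $\exists$-node $r$ in the subtree of $t$.

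Fix a probe $Y$, put $S=S(Y)$, and let $r$ be an $\exists$-node in the subtree of $t$. A child $c$ of $r$ is \emph{absorbed} if it is a clause that meets $Y$ or a $\forall$-node with $E_c\subseteq Y$. In both cases, every clause of $F_c$ meets $Y$. Define
\[g_r=\exists(B_r\cap Y)\bigwedge_{c\text{ absorbed child of }r}F_c ,\]
and let $P_r$ be the set of free variables of $g_r$ outside $\free(t)$. We call $r$ \emph{finished} if $E_r\subseteq Y$; in that case all its children are absorbed and $g_r=F_r$. We call $r$ \emph{open} if $B_r$ meets $S$ or $r$ is the highest $\exists$-node in the subtree of $t$. The \emph{signature} $\sig_t(\alpha)$ of $\alpha\in\langle\free(t)\rangle$ consists of
\begin{itemize}
\item the restriction of $\alpha$ to $S\cap\free(t)$, and
\item for each open $r$, the Boolean function $g_r|_\alpha$ on $P_r$.
\end{itemize}

\begin{lemma}\label{lem:sig}
We have $|P_r|\le k+1$ for all $r$, and there are $2^{2^{\Oh(k)}}$ possible signatures. If $\sig_t(\alpha)=\sig_t(\alpha')$, then $F_t|_\alpha$ and $F_t|_{\alpha'}$ have the same truth value.
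\end{lemma}
\begin{proof}
Note that $P_r\subseteq\prm_t(r)\cup(B_r\setminus Y)$. If $Y$ meets $\prm_t(r)$, then $r$ is finished and $|P_r|\le|\prm_t(r)|\le k+1$, because $Y$ is closed. Otherwise $P_r$ avoids $Y$. Each of its variables occurs in a clause that meets $Y$, so $P_r\subseteq S$. The blocks of $\exists$-nodes are disjoint, so at most $k+2$ nodes are open. This bounds the number of signatures.

We next show that a node $r$ that is not open but has an absorbed child is finished. Let $M$ be the union of $B_r\cap Y$ and the cores of the absorbed $\forall$-children of $r$. The absorbed child has a free variable in $B_r$, which lies in $Y\cup S$ and hence in $Y$. So $M\ne\emptyset$. A neighbour of $M$ in $B_r$ would lie in $S$, which is impossible. A neighbour of $M$ in the core of a child $c$ would be adjacent to $B_r\cap Y$. Then $c$ is absorbed because $Y$ is closed, and the neighbour lies in $M$, which is also impossible. Since $E_r$ is connected, $E_r=M\subseteq Y$.

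If the highest $\exists$-node $r$ is finished, the signature contains $F_r|_\alpha$ and we are done. Otherwise we show by bottom-up induction that the signature determines the function $F_r|_\alpha$ for every unfinished $r$. As $Y$ is closed, only absorbed children have free variables in $B_r\cap Y$. Hence
\[F_r\equiv\exists(B_r\setminus Y)\Bigl(g_r\wedge\bigwedge_{c\text{ not absorbed}}F_c\Bigr).\]
Here $g_r|_\alpha$ is part of the signature or, by the previous paragraph, constantly true. A clause that is not absorbed avoids $Y$, so its variables in $\free(t)$ lie in $S$. A $\forall$-node that is not absorbed has an unfinished child, to which the induction hypothesis applies.
\end{proof}

\begin{lemma}\label{lem:find}
There is an algorithm running in time $k^{\Oh(k)}|\Phi|^{\Oh(1)}$ that returns a probe for $t$ or aborts. It does not abort if $\atw(\Phi)\le k$.
\end{lemma}
\begin{proof}
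For a set $Z$ of variables, let $\mu(Z)$ be the minimum of $|S(Y)|$ over all closed sets $Y$ disjoint from $Z$. These sets are described by implications $v\in Y\Rightarrow w\in Y$ and exclusions $v\notin Y$. They include $\emptyset$ and are closed under union and intersection. Since $|S(Y)|=|\free(t)\cup Y\cup N_t(Y)|-|Y|$ is submodular, some minimizer $Y(Z)$ is contained in all others.

We can find $Y(Z)$ as a minimum cut. Take nodes $v^-,v^+$ and an arc $v^-v^+$ of capacity one for each variable $v$. Add arcs of infinite capacity from the source to $v^-$ for $v\in\free(t)$, from $v^+$ to $w^-$ for $w\in\{v\}\cup N_t(v)$, from $v^+$ to $w^+$ for each implication, and from $v^+$ to the sink for each exclusion. Then $Y(Z)$ consists of the variables $v$ such that $v^+$ is on the source side of the minimum cut closest to the source.

The algorithm starts with $Z=\emptyset$ and abandons a branch if $\mu(Z)>k+1$. Otherwise, it applies Proposition~\ref{prop:rs} with $q=2k+2$ to every graph $J_r[B_r\cap Y(Z)]$. If all calls return decompositions, then $Y(Z)$ is a probe. If some call returns a set $A$ of $6k+7$ vertices, we recurse on $Z\cup\{v\}$ for each $v\in A$. Every minimizer for $Z$ contains $v$, so $\mu$ strictly increases. The depth is therefore at most $k+2$, which gives the running time.

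Suppose that an aligned decomposition of width at most $k$ exists, and write $Y^*=Y_t^*$. By Lemma~\ref{lem:switch}(1--3), $Y^*$ is closed and $S(Y^*)\subseteq\chi(a_t)$. So a branch with $Z\cap Y^*=\emptyset$ is not abandoned, and it suffices to show that $A\not\subseteq Y^*$.

By Lemma~\ref{lem:switch}(4), the graph $J_r[B_r\cap Y^*]$ has treewidth at most $k$, and all its neighbours in $J_r$ lie in $\chi(a_t)$. If $A\subseteq Y^*$, then $A$ has a balanced separator of size at most $k+1$ in this graph. Adding $\chi(a_t)\cap B_r$ gives a balanced separator of size at most $2k+2$ in $J_r$. Its restriction to $Y(Z)$ contradicts the choice of $A$.
\end{proof}

\subsection{Searching for Prescribed Signatures}

Fix a probe $Y_t$ for every inner node $t$ other than the root. Let $p$ be any inner node and put $X=\free(p)\cup B_p$. A \emph{query at $p$} specifies a partial assignment to $X$, some of the clause children of $p$, and a set $\Sigma_t$ of signatures for each inner child $t$. It asks for an $\alpha\in\langle X\rangle$ that extends the partial assignment, satisfies the chosen clauses, and has its signature at $t$ in $\Sigma_t$ for all $t$.

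We answer queries on an auxiliary graph $H_p$. Its vertices are the variables in $X$ and, for each inner child $t$ of $p$, a new vertex $z_t$, the variables in $E_t\cap Y_t$, and a new vertex $s_r$ for each $\exists$-node $r$ in the subtree of $t$. The cores $E_t$ are pairwise disjoint and avoid $X$. The graph is the union of the following cliques, where ``absorbed'' and ``open'' refer to $Y_t$.
\begin{description}
\item[(H1)] $\Var(c)$, for each clause child $c$ of $p$.
\item[(H2)] $\{s_r\}\cup\bigl(\Var(c)\cap(X\cup(B_r\cap Y_t))\bigr)$, for each absorbed clause child $c$ of $r$.
\item[(H3)] $\{s_r,s_{r'}\}\cup(\free(c)\cap B_r\cap Y_t)$, for each absorbed $\forall$-child $c$ of $r$, where $r'$ is the child of $c$.
\item[(H4)] $\{z_t,s_r\}$ for each open $r$, and $\{z_t,v\}$ for each $v\in S(Y_t)\cap\free(t)$.
\end{description}

\begin{lemma}\label{lem:joint}
If $\atw(\Phi)\le k$, then $H_p$ has treewidth at most $11k+13$, whichever probes were chosen.
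\end{lemma}
\begin{proof}
Let $(\T,\chi)$ be an aligned decomposition of width at most $k$. We define new bags $\chi'(a)$. Start with $\chi(a)\cap X$. For each inner child $t$ of $p$ and each $w\in\chi(a)\cap E_t$, add $z_t$. If $a$ is at or below $a_t$, also add the vertex $s_r$ with $w\in B_r$, and add $w$ itself if $w\in Y_t$. Then $|\chi'(a)|\le3k+3$.

The bags containing a given variable or a given $z_t$ form a subtree. Consider $s_r$. By Lemma~\ref{lem:switch}(4), each edge of the connected graph $J_r$ with an end in $Y_t^*$ lies in a bag below $a_t$. If $B_r\subseteq Y_t^*$, the bags containing $s_r$ therefore form a subtree. Otherwise, each component of $J_r[B_r\cap Y_t^*]$ has a neighbour in $B_r\setminus Y_t^*$, and every variable of $B_r\setminus Y_t^*$ that occurs at or below $a_t$ lies in $\chi(a_t)$. In this case the bags containing $s_r$, if there are any, form a subtree that includes $a_t$.

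Let $W_t$ consist of $E_t\cap Y_t$ and the vertices $s_r$ that belong to $t$. We claim that $H_p[W_t]$ has treewidth at most $8k+10$. For each $r$, take a decomposition of $J_r[B_r\cap Y_t]$ of width at most $8k+8$ and add $s_r$ to all its bags. For each clique (H3), create a new bag equal to this clique. Attach it to a bag for $r$ that contains $\free(c)\cap B_r\cap Y_t$, and to any bag for $r'$. The resulting forest of bags proves the claim.

Let $R_t$ be the set of vertices of $W_t$ that occur in no bag $\chi'(a)$. Take a decomposition of $H_p[R_t]$ of width at most $8k+10$, add $\chi'(a_t)$ to all its bags, and attach it at $a_t$. Doing so for all $t$ gives width at most $11k+13$, and it covers every clique inside $L_t=R_t\cup\chi'(a_t)$. By Lemma~\ref{lem:switch}(1) and the discussion above, $L_t$ contains
\[z_t,\qquad \free(t)\setminus Y_t^*,\qquad (E_t\cap Y_t)\setminus Y_t^*,\qquad\text{and every $s_r$ with }B_r\not\subseteq Y_t^*.\]
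It remains to check that all cliques are covered. This is clear for (H1).

For (H2), if $c$ meets $Y_t^*$, then a bag $\chi(a)$ containing $\Var(c)$ lies below $a_t$ and meets $B_r$. So $\chi'(a)$ contains the clique. If $c$ avoids $Y_t^*$, then $B_r\not\subseteq Y_t^*$ and the clique lies in $L_t$.

For (H3), suppose first that $E_c\subseteq Y_t^*$, and let $a=\topn(E_c)$. By Lemma~\ref{lem:switch}(3), $\chi(a)$ contains the nonempty set $\free(c)\cap B_r$. It also meets $B_{r'}$. Indeed, it meets $E_c$, and if it meets the core of a child $c'$ of $r'$, then $a=\topn(E_{c'})$, so it contains the nonempty set $\free(c')\cap B_{r'}$. Thus $\chi'(a)$ contains the clique. Now suppose that $E_c\not\subseteq Y_t^*$. By Lemma~\ref{lem:switch}(2), $\free(c)\cap B_r$ avoids $Y_t^*$. Moreover $B_{r'}\not\subseteq Y_t^*$, since otherwise the same item would put the cores of all children of $r'$, and hence $E_c$, inside $Y_t^*$. So the clique lies in $L_t$.

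For (H4), each $s_r$ lies in $R_t$ or shares a bag with $z_t$. Each $v\in\free(t)$ has a neighbour in $E_t$ and so shares a bag with $z_t$.
\end{proof}

\begin{lemma}\label{lem:query}
Given a tree decomposition of $H_p$ of width $\Oh(k)$, a query at $p$ can be answered in time $2^{2^{\Oh(k)}}|\Phi|^{\Oh(1)}$, and a solution is returned if one exists.
\end{lemma}
\begin{proof}
Besides $\alpha$, we introduce an unknown $\sigma_t\in\Sigma_t$ for each $z_t$, and an unknown Boolean function $\tau_r$ on $P_r$ for each $s_r$. For an absorbed child $c$ of $r$, put $\gamma_c=c|_\alpha$ if $c$ is a clause, and $\gamma_c=\forall B_c\,\tau_{r'}$ if $c$ is a $\forall$-node with child $r'$. We impose the equations
\begin{equation}\label{eq:table}
\tau_r=\exists(B_r\cap Y_t)\bigwedge_{c\text{ absorbed child of }r}\gamma_c .
\end{equation}
Each node $r'$ that occurs here is finished, so $g_{r'}=F_{r'}$. By bottom-up induction, the equations hold if and only if $\tau_r=g_r|_\alpha$ for all $r$. We further require that $\alpha$ satisfies the chosen clauses, and that each entry of $\sigma_t$ equals the corresponding value of $\alpha$ or function $\tau_r$. Each of these further conditions concerns one clique (H1) or (H4). The solutions of this system, with $\alpha$ extending the given partial assignment, correspond exactly to the solutions of the query.

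Make the decomposition nice, and assign each clique to a node whose bag contains it. A \emph{record} at a node gives values to the unknowns in the bag. The variables of $E_t\cap Y_t$ are not unknowns and get no values. Instead, for each $s_r$ in the bag, the record stores a function $\rho_r$ of $P_r$ and of the variables of $B_r\cap Y_t$ in the bag. This function is the conjunction of those $\gamma_c$ whose cliques are assigned at or below the node, with the forgotten variables of $B_r\cap Y_t$ quantified existentially. We compute, bottom-up, all records that arise from values that pass every test made so far.
\begin{itemize}
\item When an unknown is introduced, try all permitted values. A new $\rho_r$ starts as true.
\item At the node of a clique (H1) or (H4), test its condition, if any. At the node of a clique (H2) or (H3), conjoin $\gamma_c$ to $\rho_r$. The record determines $\gamma_c$.
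\item When $w\in B_r\cap Y_t$ is forgotten and $s_r$ is in the bag, replace $\rho_r$ by $\exists w\,\rho_r$.
\item When $s_r$ is forgotten, quantify the remaining variables of $B_r\cap Y_t$ in $\rho_r$ existentially, and test that the result equals $\tau_r$.
\item At a join, combine records with equal values and conjoin their functions $\rho_r$.
\end{itemize}
The clique of $c$ contains $s_r$ and all variables of $B_r\cap Y_t$ on which $\gamma_c$ depends. Hence these steps maintain $\rho_r$ correctly, and the fourth step tests~\eqref{eq:table}. A record survives at the root if and only if the system is solvable, and back pointers yield $\alpha$. By Lemma~\ref{lem:sig}, a record consists of $\Oh(k)$ objects of $2^{\Oh(k)}$ bits each, so there are $2^{2^{\Oh(k)}}$ records per node.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Normalize $\Phi$ and build the scope tree, which has $\Oh(|\Phi|)$ nodes. For $k=1,2,\dots$, do the following. Compute all probes by Lemma~\ref{lem:find}, and apply Proposition~\ref{prop:rs} with $q=11k+14$ to all graphs $H_p$. If a probe or a decomposition is not found, continue with $k+1$. By Lemmas~\ref{lem:find} and~\ref{lem:joint}, this does not happen once $k\ge\atw(\Phi)$.

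Otherwise, process the inner nodes $t$ bottom-up. For every signature $\sigma$ that occurs at $t$, we compute the truth value that it determines by Lemma~\ref{lem:sig}. A query at the parent of $t$, with $\Sigma_t=\{\sigma\}$ and no other restriction, tells us whether $\sigma$ occurs. If so, it provides some $\alpha\in\langle\free(t)\rangle$ with this signature. We evaluate $F_t|_\alpha$ by a query at $t$ with partial assignment $\alpha$.
\begin{itemize}
\item If $t$ is an $\exists$-node, require all clause children and allow only true signatures at the inner children. Then $F_t|_\alpha$ is true if and only if the query has a solution.
\item If $t$ is a $\forall$-node, allow only false signatures at its child. Then $F_t|_\alpha$ is false if and only if the query has a solution.
\end{itemize}
One query of the first kind evaluates the root, and hence $\Phi$. There are $2^{2^{\Oh(k)}}$ queries per node, so Lemma~\ref{lem:query} gives the running time.
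\end{proof}

\section{Beyond Bilateral Treewidth}\label{sec:stw}

We now remove the order constraints (P1) and (P2) altogether, by recording the quantifier structure in the graph. In this section, each $\forall$-node is contracted into its child, so all inner nodes are $\exists$-nodes. We write $\widehat B_r$ for the union of $B_r$ and the block of the contracted $\forall$-node, and $\widehat F_r$ for the formula of that $\forall$-node. For the root, $\widehat B_r=B_r$; for the root and the clauses, $\widehat F_r=F_r$.

The \emph{scope graph} $G^*$ is obtained from the incidence graph by adding the inner nodes of the scope tree, the tree edges between them, and an edge from each inner node $r$ to each variable of $\widehat B_r$. The \emph{scope treewidth} $\stw(\Phi)$ is the treewidth of $G^*$.

\subsection{Using Scope Treewidth}

\begin{theorem}\label{thm:stw}
There are a computable function $f$ and an algorithm that, given only a QBF $\Phi$, decides whether $\Phi$ is true in time $f(\stw(\Phi))\cdot|\Phi|^{\Oh(1)}$.
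\end{theorem}
\begin{proof}
Compute a nice tree decomposition $(\T,\chi)$ of $G^*$ of width $\omega=\Oh(\stw(\Phi))$. The nonempty sets $\T_{<a}\cap\Var(\Phi)$, together with the singletons, are the leaf sets of the subtrees of a binary tree on the variables. We represent a Boolean function by its minimal deterministic bottom-up automaton on this fixed tree, as in~\cite{CM19,CC26}. The states at a set $L$ are the distinct subfunctions obtained by assigning $L$. Conjunction is the product construction, and quantifying a whole block is the subset construction. Each is followed by minimization. On automata with at most $N$ states per node, these operations take time $2^{\Oh(N)}|\Phi|^{\Oh(1)}$.

We compute $\widehat F_r$ bottom-up, conjoining the children of $r$ one at a time and then quantifying its two blocks. It suffices to bound the number of subfunctions of all functions that arise by a computable function of $\omega$.

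Fix a node $a$ of $\T$. Call a vertex of $G^*$ \emph{low} if it lies in $\T_{<a}$, and \emph{high} if it lies outside $\T_{\le a}$. No edge joins a low vertex to a high one. View a function $h$ as a matrix. Its rows and columns are indexed by the assignments to the low and the high variables, respectively, and its entries are functions of the variables in $\chi(a)$. There are at most $\eta=2^{2^{\omega+1}}$ possible entries. Let $\row(h)$ and $\col(h)$ count the distinct rows and columns. We must bound $\row(h)$. The following rules hold, as do their mirror images with rows and columns, and low and high, exchanged.
\begin{enumerate}
\item $\row(h)\le\eta^{\col(h)}$.
\item $\col(h\wedge h')\le\col(h)\col(h')$, and $\col(h)=1$ if $h$ depends on no high variable.
\item Quantifying variables that are not high keeps equal columns equal, and so does not increase $\col$.
\end{enumerate}

\emph{Mark} the root, all clauses and inner nodes in $\chi(a)$, and all inner nodes $r$ such that $B_r$ meets $\chi(a)$. At most $\omega+2$ nodes are marked, and each unmarked node is low or high. An unmarked low clause has no high variable. If $r$ is an unmarked low inner node, then $B_r$ is low and $\widehat B_r$ has no high variable. Moreover, each child of $r$ is adjacent in $G^*$ to $r$ or to a variable of $B_r$, and so is low or marked. By Rules 2 and 3 and induction, every unmarked low node $r$ satisfies
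\[\col(\widehat F_r)\le\prod_{r'}\col(\widehat F_{r'}),\]
where $r'$ ranges over the highest marked nodes below $r$. The mirror image holds for unmarked high nodes.

Now let $r$ be any inner node. Suppose that $\row(\widehat F_{r'}),\col(\widehat F_{r'})\le M$ for all marked $r'$ strictly below $r$, and take any set of children of $r$. The conjunction of its unmarked low members has at most $M^{\omega+2}$ distinct columns. That of its unmarked high members has at most $M^{\omega+2}$ distinct rows. That of its marked members has at most $M^{\omega+2}$ of each. By Rules 1 and 2, the whole conjunction has $\row,\col\le\eta^{3M^{\omega+2}}$.

For the analysis, split each of the two blocks of $r$ into its high variables and the rest. By Rules 1 and 3, quantifying one of these four parts turns a bound $N$ on $\row$ and $\col$ into at most $\eta^N$. So all functions computed at $r$ obey a computable bound in $M$ and $\omega$. Clauses have $\row,\col\le2$, and every path contains at most $\omega+2$ marked nodes. Iterating the bound at most $\omega+2$ times completes the proof.
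\end{proof}

\subsection{Comparison of the Parameters}

\begin{theorem}\label{thm:compare}
The following statements hold.
\begin{enumerate}
\item $\stw(\Phi)\le15\,\atw(\Phi)+12$.
\item If $\Phi$ has $b$ universal blocks and its incidence graph has treewidth $\omega$, then $\stw(\Phi)\le(\omega+1)(b+1)$.
\item For each $n$, there is a QBF $\Phi$ with $3n$ variables such that $\stw(\Phi)\le4$ and $\atw(\Phi)\ge n-1$.
\end{enumerate}
\end{theorem}
\begin{proof}
For Item 1, let $(\T,\chi)$ be an aligned decomposition of width $k$. Obtain $G^\circ$ from $G^*$ by replacing each clause vertex with a clique on its variables. The treewidth of $G^*$ exceeds that of $G^\circ$ by at most one, so it suffices to apply Proposition~\ref{prop:mm} to $G^\circ$ with $q=5k+4$.

Take the binary tree on the variables given by the sets $\T_{<a}$. Insert each inner node $r$ other than the root as the sibling of some variable of $B_r$, and attach the root of the scope tree at the top. Each resulting bipartition has a side with at most two vertices, or separates the variables of some $\T_{<a}$, together with their inserted siblings, from the rest. Fix such an $a$, and define low and high variables as in the previous proof.

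Let $r$ be an inner node other than the root. Call $r$ \emph{live} if $E_r$ meets $\chi(a)$. Call $r$ \emph{calm} if $B_r$ is low and $\widehat B_r$ has no high variable, or $B_r$ is high and $\widehat B_r$ has no low variable. A node that is not live is calm, since its core is connected. If $r$ is calm, its crossing edges to variables end in $\chi(a)$. Its edge to an inner child that is not live does not cross, because the core of that child has a neighbour in $B_r$.

Call a live node $r$ \emph{special} if $B_r$ meets $\chi(a)$ or $r$ has at least two live children. There are at most $2k+1$ special nodes. Every other live node has exactly one live child, and these nodes form at most $2k+1$ paths.

Let $r$ and its parent $r^+$ lie on one such path, and suppose that $\widehat B_r$ contains a low variable. We claim that $r^+$ is calm and $B_{r^+}$ is low. We first find a low $v\in\widehat B_r$ that violates (P1). If a universal $v\in\widehat B_r$ is low, then $\chi(\forget(v))$ meets $E_r$ by Observation~\ref{obs:top}, since $r$ is live. So $v$ violates (P1). Otherwise some $x\in B_r$ is low. Let $r^-$ be the live child of $r$. The set $E_r\setminus E_{r^-}$ avoids $\chi(a)$, so its component containing $x$ is low. This component contains a neighbour $v\in B_r$ of $E_{r^-}$, and $v$ violates (P1) in the same way.

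Hence $v$ satisfies (P2). By Lemma~\ref{lem:scope}(3), no universal variable of $\widehat B_{r^+}$ is high, and neither is any neighbour of $E_r$ in $B_{r^+}$. Each component of $E_{r^+}\setminus E_r$ avoids $\chi(a)$ and contains such a neighbour, so $B_{r^+}$ is low. This proves the claim.

On each path, select the lowest node $r$ such that $\widehat B_r$ has a low variable, if there is one. The nodes below it are calm with high blocks, and by the claim, those above it are calm with low blocks. Therefore all crossing edges are covered by $\chi(a)$, the root, the special nodes and the selected nodes. These are at most $(k+1)+1+2(2k+1)=5k+4$ vertices.

For Item 2, take an optimal decomposition of the incidence graph. Add the root to all bags, and add every other inner node $r$ to all bags that meet the connected set $E_r\cup K_r$. Each variable or clause lies in at most $b$ of these sets. The result is a decomposition of $G^*$ of the stated width.

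For Item 3, consider
\[\exists x_1\cdots x_n\,\forall u_1\cdots u_n\,\exists z_1\cdots z_n.\ \bigwedge_{i\le n}(x_i\vee z_i)\wedge(u_i\vee z_i)\wedge\bigwedge_{i<n}(z_i\vee z_{i+1}).\]
Its incidence graph is a tree, so Item 2 gives $\stw\le4$. Apply Lemma~\ref{lem:switch} to any aligned decomposition and to the unique $\forall$-node $t$ of the uncontracted scope tree. By its first two items, every $x_i$ lies in $\T_{\le a_t}$ and no $u_i$ lies in $\T_{<a_t}$. So $\chi(a_t)$ meets each of the $n$ disjoint paths $x_iz_iu_i$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{The Double Exponential Is Necessary}

Let $\SUBEXP=\bigcap_{\varepsilon>0}\mathsf{DTIME}(2^{n^\varepsilon})$. The assumption $\PSPACE\not\subseteq\SUBEXP$ is much weaker than the Exponential Time Hypothesis. In particular, it is compatible with the announced refutation of that hypothesis reported in~\cite{BMSS26}. The following reduction applies the binary indexing of Lampis and Mitsou~\cite{LM17} to an arbitrary prefix.

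\begin{theorem}\label{thm:lower}
Unless $\PSPACE\subseteq\SUBEXP$, no algorithm solves \qsat\ in time $2^{2^{o(k)}}|\Phi|^{\Oh(1)}$, even if it is given a path decomposition of width $k$ that is trunk-aligned with the trivial poset.
\end{theorem}
\begin{proof}
Evaluating a quantified formula $\Psi$ with a matrix in disjunctive normal form is $\PSPACE$-complete. Repeat terms until there are exactly $2^k$ of them, where $2^k=\Oh(|\Psi|)$. Append existential variables $e=(e_1,\dots,e_k)$ to the prefix. For each $j\in\{0,1\}^k$ and each literal $\lambda$ of the $j$-th term, take the clause expressing $e\ne j\vee\lambda$. The resulting QBF is equivalent to $\Psi$.

Introduce $e$, then introduce and forget the original variables one at a time in the order of the prefix, and finally forget $e$. This path decomposition has width $k$, and every variable satisfies (P2). An algorithm as in the statement would evaluate $\Psi$ in time $2^{|\Psi|^{o(1)}}$.
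\end{proof}

\subsection{Resolution-Path Dependencies}

A \emph{resolution path}~\cite{VG11,SS12} is a sequence of literals $\lambda_1,\lambda_1',\dots,\lambda_j,\lambda_j'$ such that $\lambda_i$ and $\lambda_i'$ share a clause and have different variables, and $\lambda_{i+1}=\overline{\lambda_i'}$ for $i<j$. Its \emph{connectors} are the variables of $\lambda_1',\dots,\lambda_{j-1}'$. The poset $\Drrs$~\cite{SS16b} is generated by the pairs $(v,w)$ of differently quantified variables, with $w$ to the right of $v$, that have the following property. For some literal $\lambda$ of $w$, there are resolution paths from $v$ to $\lambda$ and from $\overline v$ to $\overline\lambda$ whose connectors are existential and to the right of $v$. Forbidding $w$ as a connector gives $\Dres\subseteq\Drrs$. Both are dependency posets~\cite{SS16}, and both are admitted in~\cite{GG26}.

\begin{example}\label{ex:wrong}
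The formula
\[\exists x\,\forall u\,\exists y\,z.\ (\overline y\vee x)\wedge(\overline z\vee\overline x)\wedge(y\vee u)\wedge(z\vee\overline u)\]
is false, since its matrix forces $x\ne u$. The only dependency in $\Drrs$ is that of $u$ on $x$. Forgetting $x$ in the bag $\{x,y,z\}$ and then $y,z,u$ therefore satisfies (P1) throughout. The algorithm of~\cite{GG26} resolves over $x$, $y$ and $z$, is left with no clause, and answers ``true''. The first step is unsound, because moving $x$ inwards lets $y$ and $z$ react to $u$. The formula is thus a counterexample to Lemma~1 of~\cite{GG26}.
\end{example}

The next theorem shows that no other algorithm can repair this.

\begin{theorem}\label{thm:rrs}
There is a constant $k$ such that \qsat\ is $\PSPACE$-complete on formulas $\Phi$ with $\btw(\Phi,\Drrs)=\btw(\Phi,\Dres)=k$, even if a decomposition of width $k$ that is trunk-aligned with both posets is supplied.
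\end{theorem}
\begin{proof}
We reduce from QBFs $\Psi=Q_1v_1\cdots Q_nv_n.\psi$ of constant pathwidth~\cite{AO14}. A nice path decomposition of constant width can be computed in polynomial time~\cite{B96}. Let $I=\{i\mid Q_i=\forall\}$.

\runin{Moving the universal variables.}
For each $i\in I$, replace $\forall v_i$ by $\forall u_i\exists v_i$, and add the single constraint
\begin{equation}\label{eq:mod}
\sum_{i\in I}v_i-\sum_{i\in I}u_i\equiv0\pmod 3 .
\end{equation}
If $\Psi$ is true, the existential player wins by copying each $u_i$ to $v_i$ and otherwise following a winning strategy for $\Psi$. If $\Psi$ is false, the universal player follows a winning strategy for $\Psi$ as long as the opponent copies. If the opponent always copies, $\psi$ is falsified. After the first deviation, the running sum $d$ of the differences $v_i-u_i$ is $1$ or $2$ modulo $3$. From then on, the universal player chooses $u_i=0$ if $d\equiv1$, and $u_i=1$ if $d\equiv2$. For either reply, $d$ stays nonzero modulo $3$, so~\eqref{eq:mod} fails. Thus the truth value is preserved.

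We express~\eqref{eq:mod} by a chain of counters modulo $3$, each stored in two new innermost existential variables. The chain starts at $0$ and adds the $v_i$, $i\in I$, in the order in which the path decomposition forgets them. It then subtracts the $u_i$ in the order of the prefix, and must end at $0$. Each step is a constraint on five variables, which we write as clauses. Extend the path decomposition by carrying the current counter and updating it just before $v_i$ is forgotten. After all $v_i$ have been forgotten, introduce and forget the $u_i$ one at a time in the order of the prefix, again updating the counter. The width remains constant.

\runin{Shielding the existential variables.}
For each $i\le n$, add innermost existential variables $y_i,z_i$. Replace the literals $v_i$ and $\overline{v_i}$ in all clauses by $y_i$ and $z_i$, respectively, and then add the clauses $(\overline{y_i}\vee v_i)$ and $(\overline{z_i}\vee\overline{v_i})$. All other occurrences of $y_i$ and $z_i$ are positive, so it is optimal to set $y_i=v_i$ and $z_i=\overline{v_i}$. Hence the resulting formula $\Phi$ is equivalent to $\Psi$.

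In the bags of the path, replace $v_i$ by $y_i$ and $z_i$. At a node containing $y_i$ and $z_i$, attach a side branch in which $v_i$ is introduced and forgotten, with $\chi(\forget(v_i))=\{v_i,y_i,z_i\}$. Make the decomposition nice, with the old path as its trunk. Its width is at most some constant $k$.

We check the conditions for $\Drrs$; they then also hold for $\Dres$. Nothing depends on a variable of the innermost block, so these variables satisfy (P1). Each $u_i$ is forgotten on the trunk after all variables to its left have appeared, so it satisfies (P2).

Suppose that $y_i$ depends on $v_i$. The last pair in a generating chain is $(u_j,y_i)$ for some $u_j$ to the right of $v_i$. So some resolution path leads from a literal of $u_j$ to $\overline{y_i}$, with all connectors to the right of $u_j$. But $\overline{y_i}$ occurs only in $(\overline{y_i}\vee v_i)$. Therefore $v_i$ is a connector of this path, a contradiction. The same argument applies to $z_i$, so $v_i$ satisfies (P1).

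Finally, add one clause on $k+1$ fresh innermost existential variables, and cover it in a separate side branch. This preserves the truth value and makes the optimal width exactly $k$.
\end{proof}

\begin{remark}
For an arbitrary dependency poset $\D$, tractability is restored if one is given a linear extension of $\D$ with which some decomposition of width $k$ is aligned. It suffices to reorder the prefix and apply Theorem~\ref{thm:main}. A prefix path decomposition~\cite{EGO20}, that is, a path decomposition in which all variables satisfy (P2), provides such an extension. Indeed, for each node $a$, the downward closure of $\{v\mid\forget(v)\text{ is at or below }a\}$ lies in $\T_{\le a}$, and this chain of down-sets can be refined to a linear extension. So, for every poset, the triple-exponential dependence on the width of a given prefix path decomposition~\cite{EGO20} also drops to a double-exponential one.
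\end{remark}

\section{Concluding Remarks}

For the trivial, the quantifier-tree and the standard dependency scheme, the cost of evaluating a QBF of bilateral treewidth $k$ is $2^{2^{\Theta(k)}}$ up to polynomial factors, unless $\PSPACE\subseteq\SUBEXP$. Neither a decomposition nor a trunk is needed to attain this bound. For the two resolution-path schemes, bounded bilateral treewidth does not help at all. Scope treewidth extends fixed-parameter tractability further, at the price of a non-elementary running time. By Theorem~\ref{thm:compare}(2) and~\cite{PV06}, this price is unavoidable unless $\mathsf{P}=\mathsf{NP}$.

Our algorithms avoid trunk-aligned decompositions rather than compute them, so they do not settle the complexity of computing bilateral treewidth itself. We have also not optimized the polynomial factors, and we do not extract refutations in an established proof system. It would be interesting to know whether some variant of scope treewidth can soundly exploit resolution-path dependencies.

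\end{document}
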